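\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dg}{d_{\rm geo}}
\newcommand{\ds}{d_{\rm st}}

\title{Sharp Limits for Weierstrass Gaps and Algebraic Geometric Codes on Many Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far pure gaps, floor bounds and order bounds can improve the
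Goppa bound. For a code with $\rho$ parity checks on a curve of genus $g$, the
limit is $\max\{\rho+1-g,\lfloor(2\rho+4)/3\rfloor\}$, and it is attained for
all $g$ and $\rho$. In odd characteristic the same limit holds for the true
minimum distance over a suitable extension of the constant field, hence for
every bound which survives such extensions. It follows that these methods
cannot beat the Tsfasman--Vl\u adu\c t--Zink bound at relative distance
$\delta\ge 2/A(q)$. We also prove the conjecture of Ballico and Kim on the
largest number of Weierstrass gaps at $s$ points, for every $s$ and in every
characteristic.
\end{abstract}

{\bf Keywords:} Weierstrass semigroups, algebraic geometric codes, pure gaps,
Singleton defect.

{\bf MSC:} 11G20, 14G50, 14H55.

\section{Introduction}

Goppa's construction \cite{Go} produces linear codes from a nonsingular
projective curve $\cX$ of genus $g$, absolutely irreducible over $\fq$. Take a
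sum $D$ of $n$ distinct rational points and a divisor $G$ with support disjoint
from $D$. The algebraic geometric code (AG code) $C_\Omega(D,G)$ has as parity
checks the evaluations on $D$ of the functions in $\cL(G)$. If
$2g-2<\deg G<n$, its redundancy is $\rho=\deg G+1-g$ and its minimum distance
satisfies
$$d\ \ge\ d^*=\deg G-(2g-2)=\rho+1-g .$$
Thus the Singleton defect $\rho+1-d$ is at most $g$. On curves with many points
this gives the Tsfasman--Vl\u adu\c t--Zink bound $R+\delta\ge1-1/A(q)$ for the
rate and the relative distance \cite{TVZ}, where $A(q)$ is Ihara's constant.

Much work has gone into pushing the defect below $g$. Garcia, Kim, and Lax
\cite{GKL} used consecutive gaps at one point. Homma and Kim \cite{HK} used pure
gaps at two points, and Carvalho and Torres \cite{CT} passed to many points.
There are also the floor bounds \cite{LM} and the order bounds \cite{FR,Be},
unified by Duursma, Kirov, and Park \cite{DKP}. For Kummer extensions
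$y^m=f(x)$ with $m\equiv1\pmod{\deg f}$, Bartoli, Quoos, and Zini \cite{BQZ}
counted the gaps at two totally ramified points, and found pure gaps at many
points which lower the defect substantially. Two general questions lie behind
these results. How small can the defect be made in this way? How many gaps can
$s$ points have? In this paper we answer both, with no restriction on the type
of curve.

The bounds listed above remain valid when $\fq$ is enlarged and the new rational
points are added to $D$. Our main result, Theorem \ref{main}, shows that the
value $d$ given by any of them satisfies
\begin{equation}\label{intro}
d\ \le\ \max\Big\{\rho+1-g,\ \Big\lfloor\frac{2\rho+4}{3}\Big\rfloor\Big\}.
\end{equation}
For odd $q$ we prove \eqref{intro} for the true minimum distance of the code
extended to a suitable field $\F_{q^e}$, so it applies to every bound with this
invariance, known or not. The parity checks may come from any space of functions
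of dimension $\rho$. Inequality \eqref{intro} is sharp for all $q$, $g$, and
$\rho$ (Proposition \ref{sharp}), and pure gaps on the Kummer curves $y^2=f(x)$
attain it (Remark \ref{kummer}). As a consequence, the
Tsfasman--Vl\u adu\c t--Zink bound is the exact limit of these methods for
$\delta\ge2/A(q)$, see Corollary \ref{tvz}.

On the second question, Ballico and Kim \cite{BK} conjectured that, for $g$
large with respect to $s$, the number of gaps at $s$ points is at most
\begin{equation}\label{B}
B(g,s)=\sum_{j=0}^{s}2^j\binom sj\binom gj-\binom{g+s}{s},
\end{equation}
with equality only at Weierstrass points of a hyperelliptic curve. The case
$s=2$ is due to Kim \cite{K}, and the cases $s=3,4$ over $\C$ to Ishii
\cite{I1,I2}. To our knowledge the conjecture was open for $s\ge5$. We prove it
in Theorem \ref{bk}.

The proof of \eqref{intro} uses characteristic classes. The classical secant
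formulas \cite[Ch.~VIII]{ACGH} count dependent divisors on a complete curve, but
do not say whether any of them avoids the support of $G$. We therefore work on
an affine curve and on its configuration spaces. This type of argument comes
from the topology of $k$-regular maps, see Cohen and Handel \cite{CH}, Handel
\cite{Ha}, who used products of spaces of pairs, and \cite{BCLZ} for Chern
classes. In our setting each handle of the curve contributes one obstruction.

Section \ref{Sec:Prel} fixes notation and collects known tools. Section
\ref{Sec:Gaps} treats the number of gaps. Section \ref{Sec:Codes} contains the
results on codes and ends with the Hermitian curve.

\section{Preliminary results}\label{Sec:Prel}

Let $\cX$ be a nonsingular irreducible projective curve of genus $g$ over an
algebraically closed field $\Bbbk$, with canonical divisor $K$. A curve over
$\fq$ is considered over $\overline{\F}_q$, which does not change the dimensions
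$\ell(A)=\dim\cL(A)$. We put $i(A)=\ell(K-A)$, so that
$\ell(A)=\deg A+1-g+i(A)$.

Let $\N=\{0,1,2,\dots\}$ and let $P_1,\dots,P_s$ be distinct points. We identify
$a\in\N^s$ with the divisor $\sum a_jP_j$, write $|a|$ for its degree, and
denote the unit vectors by $e_j$. The Weierstrass semigroup
$H(P_1,\dots,P_s)$ consists of the $a$ which are pole divisors of functions. Its
complement in $\N^s$ is the set of gaps $G(P_1,\dots,P_s)$. By \cite{CT},
\begin{equation}\label{gap}
a \text{ is a gap}\iff \ell(a)=\ell(a-e_j)\text{ for some }j .
\end{equation}
The same criterion holds over $\fq$ if $q\ge s$. The equality in \eqref{gap}
means $i(a-e_j)>i(a)$, and it forces $a_j>0$ because $1\in\cL(a)$. If it holds
for all $j$, then $a$ is a \emph{pure gap}.

We need the following case of Castelnuovo's inequality.

\begin{theorem}[{\cite[Theorem 3.11.3]{St}}]\label{cast}
Let $\cX\to\cY$ have degree $2$, where $\cY$ has genus $\gamma$. Then every
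function on $\cX$ of degree at most $g-2\gamma$ belongs to $\Bbbk(\cY)$.
\end{theorem}

Now let $S\subset\cX$ be finite, $U=\cX\setminus S$, and let $V$ be a vector
space of dimension $\rho$ of functions regular on $U$. An effective divisor $E$
supported on $U$ is \emph{dependent} if the restriction $V\to H^0(\cO_E)$ is not
surjective. We define
\begin{itemize}
\item the \emph{geometric distance} $\dg(V,S)$, the least degree of a dependent
divisor;
\item the \emph{stable distance} $\ds(V,S)$, the least degree of a dependent sum
of distinct points.
\end{itemize}
Then $\dg\le\ds\le\rho+1$.

Suppose that $\cX$, $S$, and $V$ are defined over $\fq$. Let $C_e$ be the code
over $\F_{q^e}$ with coordinates indexed by $U(\F_{q^e})$ and with parity checks
given by $V$. A set of points contains the support of a nonzero word exactly
when it is dependent. Hence
$$\ds(V,S)=\min_{e\ge1}d(C_e),$$
and the minimum is reached for all sufficiently divisible $e$. So $\ds$ is the
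best lower bound for the minimum distance that is valid over all extensions
of $\fq$.

The usual bounds are in fact lower bounds for $\dg$. We recall the argument for
the floor bound, as it is needed for divisors with multiplicities.

\begin{lemma}[\cite{LM,DKP}]\label{floor}
Let $G=A+B+Z$ with $Z\ge0$, $\cL(A+Z)=\cL(A)$, and $\cL(B+Z)=\cL(B)$. If $S$
contains the supports of $G$ and $Z$, then
$$\dg(\cL(G),S)\ge\deg G-(2g-2)+\deg Z .$$
\end{lemma}
\begin{proof}
If $E$ is dependent, then $i(G-E)>i(G)$, so $K\sim G-E+E'$ with $E'\ge0$. As $E$
and $Z$ are disjoint, $\cL(A+Z-E)=\cL(A-E)\subseteq\cL(A-E+E')$. Therefore
\begin{align*}
\deg E'&\ge\ell(A+Z-E+E')-\ell(A+Z-E)\\
&\ge\ell(K-B)-\ell(K-B-Z)=\deg Z .
\end{align*}
It remains to note that $\deg E=\deg G-(2g-2)+\deg E'$.
\end{proof}

For $Z=0$ this is the Goppa bound. If all tuples between $a$ and $b\ge a$ are
pure gaps, the choice $A=B=\sum(a_j-1)P_j$, $Z=\sum(b_j-a_j+1)P_j$ gives the
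bound of \cite[Theorem 3.4]{CT}, which is the one used in \cite{BQZ}. The order
bounds estimate from below the rank of the form $(f,h)\mapsto\lambda(fh)$, where
$\lambda$ is a nonzero functional vanishing on $V$. If $\lambda$ factors through
$H^0(\cO_E)$, this rank is at most $\deg E$. So they too are lower bounds for
$\dg$, once $S$ contains the auxiliary points that they use.

Finally, we record a standard consequence of the base change theorems of \'etale
cohomology \cite{SGA4}. Let $q$ be odd, let $W$ be the ring of Witt vectors of
$\overline{\F}_q$, and fix an embedding $W\subset\C$.

\begin{lemma}\label{spec}
Let $\mathfrak U$ be the complement of finitely many disjoint sections in a
smooth projective curve $\mathfrak X$ over $W$. Let
$\mathfrak Z\subset\mathfrak U^m$ be the scheme of $m$-tuples of distinct
points, and $Y=\mathfrak Z/\Gamma$ for a group $\Gamma$ of permutations of the
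coordinates. Then the restriction maps
$$H^*(Y_{\overline{\F}_q},\F_2)\longleftarrow H^*(Y,\F_2)\longrightarrow
H^*(Y(\C),\F_2)$$
are isomorphisms.
\end{lemma}
\begin{proof}
Let $\phi:\mathfrak Z\to\operatorname{Spec}W$ be the structure map. The
complement of $\mathfrak Z$ in $\mathfrak X^m$ is a union of closed subschemes
all of whose intersections are empty or powers of $\mathfrak X$. By the
Mayer--Vietoris sequence and smooth and proper base change, the sheaves
$R^j\phi_!\F_2$ are locally constant. Since $\phi$ is smooth, Poincar\'e duality
shows that the $R^j\phi_*\F_2$ are locally constant and commute with base
change. As $W$ is strictly henselian, this and the comparison theorem over $\C$
prove the claim for $\mathfrak Z$. The action of $\Gamma$ is free, and the claim
for $Y$ follows from the Hochschild--Serre spectral sequence.
\end{proof}

\section{The Weierstrass semigroup at many points}\label{Sec:Gaps}

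In this section $\Bbbk$ is any algebraically closed field and $s\ge2$. We write
$H=H(P_1,\dots,P_s)$ and
$$h_\nu=|\{a\in H\mid\ell(a)=\nu+1\}| .$$
Every $a$ with $|a|\ge2g$ lies in $H$, and $|a|\le2g$ is equivalent to
$\ell(a)\le g+1$. Hence
\begin{equation}\label{count}
|G(P_1,\dots,P_s)|=\binom{2g+s}{s}-\sum_{\nu=0}^g h_\nu ,
\end{equation}
and our task is to produce elements of $H$.

\begin{lemma}\label{nongaps}
For all $\nu\ge0$ we have $h_\nu\ge\binom{\nu+s-1}{s-1}$. Moreover, for
$b\in\N^s$ and $u\ge1$, there are at least $\binom{u-1}{s-1}$ elements $a\in H$
with $\ell(a)=\ell(b)+u$ and $a_j>b_j$ for all $j$.
\end{lemma}
\begin{proof}
Given $b,c\in\N^s$, define $a_1,\dots,a_s$ in turn: $a_j$ is the least integer
$\ge b_j$ such that
$$\ell(a_1,\dots,a_j,b_{j+1},\dots,b_s)=\ell(b)+c_1+\dots+c_j .$$
It exists because $\ell$ is unbounded and grows by at most $1$ at each step.
These equalities recover $c$ from $a$, and $\ell(a)=\ell(b)+|c|$. If $c_j=0$,
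then $a_j=b_j$. If $c_j>0$, then $a_j>b_j$, and by minimality
$\cL(a_1,\dots,a_j,b_{j+1},\dots,b_s)$ contains a function with a pole of order
exactly $a_j$ at $P_j$. This function lies in $\cL(a)$, so
$\ell(a)>\ell(a-e_j)$. By \eqref{gap}, $a\in H$ if $b=0$, and also if all $c_j$
are positive. Counting the possible $c$ gives both claims.
\end{proof}

The number $B(g,s)$ in \eqref{B} is the cardinality of
$$\mathcal G=\Big\{a\in\N^s\setminus(2\N)^s\ \Big|\
\sum_j\lceil a_j/2\rceil\le g\Big\}.$$
Indeed, there are $\binom sj\binom gj$ tuples $c\in\N^s$ with $|c|\le g$ and $j$
nonzero entries. Each of them equals $\lceil a/2\rceil$ for $2^j$ tuples $a$,
exactly one of which lies in $(2\N)^s$.

\begin{proposition}\label{double}
Let $\pi:\cX\to\cY$ be a separable map of degree $2$, ramified at all of
$P_1,\dots,P_s$, and let $\gamma$ be the genus of $\cY$.
\begin{enumerate}
\item[i)] If $\gamma=0$, then $G(P_1,\dots,P_s)=\mathcal G$.
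\item[ii)] If $\gamma>0$ and $2g>4\gamma+s$, then
$$|G(P_1,\dots,P_s)|\le B(g,s)-\lfloor g/2\rfloor+\binom{4\gamma+2s}{s}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
Put $Q_j=\pi(P_j)$. In any characteristic the relative canonical sheaf of a
double cover is the pullback of $(\pi_*\cO_\cX/\cO_\cY)^{-1}$. So we may take
$K=\pi^*M$ with $\deg M=g-1$. For $a\in\N^s$, consider the rank two bundle
$\pi_*\cO_\cX(K-a)$. Its local sections lying in $\Bbbk(\cY)$ form the subbundle
$\cO_\cY(M-\sum\lceil a_j/2\rceil Q_j)$. Comparing Euler characteristics, the
quotient line bundle has degree $2\gamma-2-\sum\lfloor a_j/2\rfloor$. Thus
\begin{equation}\label{index}
i(a)=\ell_\cY\Big(M-\sum_j\lceil a_j/2\rceil Q_j\Big)\qquad\text{if }\
\sum_j\lfloor a_j/2\rfloor>2\gamma-2 .
\end{equation}
Suppose that $\gamma=0$ or $|a|\ge4\gamma+s$. Then \eqref{index} applies to $a$
and to all $a-e_j\in\N^s$. Setting $N=M-\sum\lceil a_j/2\rceil Q_j$, we see that
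$a$ is a gap if and only if
\begin{equation}\label{crit}
\ell_\cY(N+Q_j)>\ell_\cY(N)\quad\text{for some $j$ with $a_j$ odd}.
\end{equation}
This requires $\deg N\ge-1$, and so $a\in\mathcal G$. For $\gamma=0$ the
converse holds too, which proves i).

Let $\gamma>0$. At most $\binom{4\gamma+2s}{s}$ gaps lie outside $\mathcal G$,
since they have degree less than $4\gamma+s$. For $1\le u\le g$, the tuple
$(2u-1,2g-2u,0,\dots,0)$ belongs to $\mathcal G$. By \eqref{crit} it is a gap
only if $M\sim(u-1)Q_1+(g-u)Q_2$. This cannot happen for two consecutive values
of $u$, because $Q_1\not\sim Q_2$. So at least $\lfloor g/2\rfloor$ elements of
$\mathcal G$ are not gaps.
\end{proof}

Fix an integer $J\ge1$. We call $b\in\N^s$ \emph{exceptional} if
$|b|=2g-2-J$ and $i(b)>J/3+1$.

\begin{proposition}\label{dichotomy}
Let $g\ge6J^2$. Then at least one of the following holds:
\begin{enumerate}
\item[i)] there are at most $4(2J+1)(2g)^{s-2}$ exceptional tuples;
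\item[ii)] $\cX$ is a separable double cover of a curve of genus
$\gamma\le J^2$, ramified at all of $P_1,\dots,P_s$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that an exceptional $b$ exists. The linear system $|K-b|$ has
degree $J$ and dimension $r>J/3$. It maps $\cX$ onto a nondegenerate curve in
$\mathbb P^r$, whose degree lies between $r$ and $J$. The normalization $\cY$ of
this curve has genus $\gamma\le J^2$, and $\pi:\cX\to\cY$ has degree at most
$J/r<3$. Since $g>\gamma$, the map $\pi$ is neither birational nor purely
inseparable. So it is separable of degree $2$.

Suppose that ii) fails, and say that $P_1$ is unramified. Let $b$ and
$b'=b+u(e_1-e_2)$ be exceptional tuples with $2J<u\le g/2$. Then
$K\sim b+E\sim b'+E'$ with $E,E'$ effective of degree $J$, so there is a
function $z$ with
$$(z)=uP_1-uP_2+E'-E .$$
Its degree is at most $g/2+J\le g-2\gamma$, and Theorem \ref{cast} gives
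$z\in\Bbbk(\cY)$. Hence $z$ has the same order at both points above $\pi(P_1)$.
But its order exceeds $J$ at $P_1$ and is at most $J$ elsewhere. So no such pair
$b,b'$ exists.

The tuples of degree $2g-2-J$ lie on at most $(2g)^{s-2}$ lines with direction
$e_1-e_2$. On each line they are covered by four segments of
$\lfloor g/2\rfloor+1$ consecutive tuples. We have just seen that such a segment
contains at most $2J+1$ exceptional tuples. This gives i).
\end{proof}

We can now prove the conjecture of Ballico and Kim.

\begin{theorem}\label{bk}
For every $s\ge2$ there is an integer $g_0(s)$, independent of the field, such
that any $s$ distinct points on a curve $\cX$ of genus $g\ge g_0(s)$ satisfy
$$|G(P_1,\dots,P_s)|\le\sum_{j=0}^{s}2^j\binom sj\binom gj-\binom{g+s}{s}.$$
Equality holds if and only if $\cX$ is hyperelliptic and $P_1,\dots,P_s$ are
ramification points of its map of degree $2$ to $\mathbb P^1$.
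\end{theorem}
\begin{proof}
Choose a multiple $J$ of $15$, depending only on $s$, such that
\begin{equation}\label{J}
J>150\,s\,2^{s-1}\qquad\text{and}\qquad
2^{s-1}\binom{3J/5}{s-1}\Big/\binom{J+1}{s-1}\ge\frac{11}{10}.
\end{equation}
This is possible since the last left-hand side tends to $(6/5)^{s-1}$. In case
ii) of Proposition \ref{dichotomy}, Proposition \ref{double} gives equality if
$\gamma=0$, and strict inequality for large $g$ if $\gamma>0$. It remains to
prove strict inequality in case i).

Put $\Lambda=g^{s-1}/(s-1)!$ and
$\varepsilon_\nu=h_\nu-\binom{\nu+s-1}{s-1}$, which is nonnegative by Lemma
\ref{nongaps}. The implied constants below depend only on $s$. Every $a$ with
$|a|\le2g-s$ has $\sum\lceil a_j/2\rceil\le g$, so
$B(g,s)\ge\binom{2g}{s}-\binom{g+s}{s}$. Then \eqref{count} yields
\begin{equation}\label{excess}
\begin{split}
|G(P_1,\dots,P_s)|-B(g,s)&\le\binom{2g+s}{s}-\binom{2g}{s}
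-\sum_{\nu=0}^g\varepsilon_\nu\\
&=s\,2^{s-1}\Lambda-\sum_{\nu=0}^g\varepsilon_\nu+O(g^{s-2}).
\end{split}
\end{equation}

Fix $\nu$ with $g-J/15<\nu\le g$. We count the pairs $(b,a)$ in which $b$ is a
nonexceptional tuple of degree $2g-2-J$, and $a\in H$ satisfies $\ell(a)=\nu+1$
and $a_j>b_j$ for all $j$. By i), there are $2^{s-1}\Lambda+O(g^{s-2})$ choices
of $b$. Each has
$$\ell(b)=g-1-J+i(b)\le g-2J/3,$$
so that $\nu+1-\ell(b)\ge3J/5+1$. By Lemma \ref{nongaps}, it occurs in at least
$\binom{3J/5}{s-1}$ pairs. On the other hand $|a|\le2g$, so $a-b$ has positive
entries whose sum is determined by $a$ and is at most $J+2$. Hence each $a$
occurs in at most $\binom{J+1}{s-1}$ pairs. From \eqref{J} we get
$$h_\nu\ge\tfrac{11}{10}\Lambda-O(g^{s-2}),\qquad\text{that is,}\qquad
\varepsilon_\nu\ge\tfrac1{10}\Lambda-O(g^{s-2}).$$
There are $J/15$ such values of $\nu$. So the right-hand side of \eqref{excess}
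is at most $(s\,2^{s-1}-J/150)\Lambda+O(g^{s-2})$, which is negative for large
$g$.
\end{proof}

\section{Pure gaps and the Singleton defect of codes}\label{Sec:Codes}

From now on $\Bbbk=\overline{\F}_q$, and $S$, $U$, $V$ are as in Section
\ref{Sec:Prel}. We first show that a space of dimension $3c-1$ cannot separate
all divisors of degree $2c$ on $U$ when $c\le g$. We then do the same for
distinct points, and deduce the limit for codes.

\begin{proposition}\label{divisors}
Let $1\le c\le g$, $S\ne\emptyset$, and $\dim V=3c-1$. Then there is a dependent
divisor of degree $2c$ on $U$.
\end{proposition}
\begin{proof}
Let $\mathcal E$ be the vector bundle on $U^{2c}$ whose fibre at
$(x_1,\dots,x_{2c})$ is $H^0(\cO_{x_1+\dots+x_{2c}})$. The partial sums of the
divisor define a filtration of $\mathcal E$ with quotients
$\cO(-\sum_{i<j}\Delta_{ij})$, $j=1,\dots,2c$, where $\Delta_{ij}=\{x_i=x_j\}$.
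If the claim is false, then $V\otimes\cO\to\mathcal E$ is surjective, and its
kernel $\mathcal K$ is a bundle of rank $c-1$. In cohomology with coefficients
in $\mathbb Q_l$, for a prime $l\nmid q$, the total Chern class of $\mathcal K$
is
\begin{equation}\label{chern}
\prod_{j=1}^{2c}\Big(1-\sum_{i<j}[\Delta_{ij}]\Big)^{-1}.
\end{equation}
Because of the rank, the component of \eqref{chern} in $H^{2c}$ must vanish. We
show that it does not.

As $U$ is affine, $H^*(U)=\mathbb Q_l\oplus H^1(U)$. The space $H^1(\cX)$
injects into $H^1(U)$. Extend a symplectic basis
$\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of the former to a basis of the
latter. The class of a point vanishes on $U$, so the diagonal of $U\times U$ has
class
$$\pm\sum_{h=1}^g(\alpha_h\otimes\beta_h-\beta_h\otimes\alpha_h).$$
Let $p_h$ be the linear endomorphism of $H^*(U)$ which fixes
$1,\alpha_h,\beta_h$ and kills the other basis vectors. It is a homomorphism of
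graded algebras, since $H^2(U)=0$. As $c\le g$, we can form the algebra
endomorphism
$$p=p_1\otimes p_1\otimes p_2\otimes p_2\otimes\dots\otimes p_c\otimes p_c$$
of $H^*(U^{2c})=H^*(U)^{\otimes2c}$. It kills $[\Delta_{ij}]$ unless
$(i,j)=(2h-1,2h)$ for some $h$. It sends $[\Delta_{2h-1,2h}]$ to the class
$\eta_h=\pm(\alpha_h\otimes\beta_h-\beta_h\otimes\alpha_h)$ in the factors
$2h-1$ and $2h$, and $\eta_h^2=0$. So $p$ maps \eqref{chern} to
$\prod_h(1+\eta_h)$, whose component in $H^{2c}$ is $\eta_1\cdots\eta_c\ne0$.
\end{proof}

The class \eqref{chern} becomes trivial once the diagonals are removed. To deal
with distinct points we use unordered pairs, where a class of order two
survives. The next lemma is a form of van Kampen's obstruction to planarity
\cite{vK}.

\begin{lemma}\label{handle}
Let $T$ be a real two-dimensional torus with a closed disc removed, and let
$B_T$ be the space of unordered pairs of distinct points of $T$. Let
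$w\in H^1(B_T,\F_2)$ be the class of the double cover by ordered pairs. Then
$w^2\ne0$ and $w^4=0$.
\end{lemma}
\begin{proof}
The space $B_T$ is a connected noncompact manifold of dimension four, so
$w^4=0$. Take simple closed curves $\alpha,\beta$ in $T$ which cross once,
transversally. The torus $\alpha\times\beta$ meets the diagonal of $T\times T$
transversally at a single point. Deleting a small disc around that point, we see
that a small loop around the diagonal bounds in the space of ordered pairs. The
image of this loop in $H_1(B_T,\Z)$ is $\pm2\sigma$, where $\sigma$ exchanges
two nearby points by a half turn. Thus $2\sigma=0$, while $w(\sigma)=1$. It
follows that $w$ does not lift to a homomorphism $H_1(B_T,\Z)\to\Z/4\Z$. The
obstruction to such a lift is the Bockstein class $\mathrm{Sq}^1w=w^2$.
\end{proof}

\begin{proposition}\label{points}
Under the hypotheses of Proposition {\rm\ref{divisors}}, suppose that $q$ is
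odd. Then there is a dependent set of $2c$ distinct points of $U$.
\end{proposition}
\begin{proof}
The curve $\cX$ lifts to a smooth projective curve $\mathfrak X$ over $W$
\cite[III.7.4]{SGA1}. By Hensel's lemma the points of $S$ lift to disjoint
sections; let $\mathfrak U$ be their complement. Let $\mathfrak Z$ be the scheme
of tuples $(x_1,y_1,\dots,x_c,y_c)$ of distinct points of $\mathfrak U$. Put
$Y=\mathfrak Z/\Gamma$, where $\Gamma=(\Z/2\Z)^c$ is generated by the exchanges
$x_h\leftrightarrow y_h$. The functions on $\mathfrak Z$ which are odd under the
$h$-th exchange and even under the others form a line bundle $\lambda_h$ on $Y$.
Let $u_h\in H^2(Y,\F_2)$ be its first Chern class, and let
$\Phi\in H^{2c}(Y,\F_2)$ be the component of degree $2c$ of
$$\prod_{h=1}^c(1+u_h)^{-1}.$$

Assume that no set of $2c$ distinct points is dependent. On the special fibre of
$Y$ consider the map
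$$V\otimes\cO\longrightarrow\bigoplus_{h=1}^c(\cO\oplus\lambda_h),\qquad
f\longmapsto\big(f(x_h)+f(y_h),\ f(x_h)-f(y_h)\big)_h .$$
Its pullback to ordered tuples is the evaluation at the $2c$ points, followed by
a matrix which is invertible because $q$ is odd. So the map is surjective. Its
kernel has rank $c-1$, and its $c$-th Chern class is the restriction of $\Phi$.
Hence $\Phi$ vanishes on the special fibre. By Lemma \ref{spec}, it vanishes on
$Y(\C)$.

The Riemann surface $\mathfrak U(\C)$ has genus $g\ge c$, so it contains
disjoint open sets $T_1,\dots,T_c$ as in Lemma \ref{handle}. Then
$B_{T_1}\times\dots\times B_{T_c}$ is an open subset of $Y(\C)$. There
$\lambda_h$ is the complexification of the real line bundle whose class $w_h$
comes from the $h$-th factor. So $u_h$ restricts to $w_h^2$. Since $w_h^4=0$,
the class $\Phi$ restricts to $w_1^2\cdots w_c^2$. This is nonzero by Lemma
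\ref{handle} and the K\"unneth formula, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\cX$ be a curve of genus $g$ over $\overline{\F}_q$, let $S\subset\cX$ be
finite, and let $V$ be any space of dimension $\rho$ of functions regular
outside $S$. Then $d=\dg(V,S)$ satisfies
\begin{equation}\label{defect}
\rho+1-d\ \ge\ \min\Big\{g,\ \Big\lfloor\frac{d-1}{2}\Big\rfloor\Big\},
\end{equation}
or equivalently
$$d\ \le\ \max\Big\{\rho+1-g,\ \Big\lfloor\frac{2\rho+4}{3}\Big\rfloor\Big\}.$$
If $q$ is odd, the same holds for $d=\ds(V,S)$.
\end{theorem}
\begin{proof}
The two forms agree, because $\rho\ge\lfloor3(d-1)/2\rfloor$ means
$3d\le2\rho+4$. Put $c=\rho+2-d\ge1$. If \eqref{defect} fails, then $c\le g$ and
$2c\le d-1$. Let $E_0$ be a sum of $d-1-2c$ distinct points of $U$. It is not
dependent, so the subspace $V_0\subseteq V$ of functions vanishing on $E_0$ has
dimension
$$\rho-(d-1-2c)=3c-1 .$$
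Let $S_0$ be a nonempty finite set containing $S$ and the support of $E_0$. By
Proposition \ref{divisors}, some divisor $E$ of degree $2c$ outside $S_0$ is
dependent for $V_0$. If $q$ is odd, Proposition \ref{points} lets us take for
$E$ a sum of distinct points. Then $E+E_0$ is dependent for $V$: if $V$ mapped
onto $H^0(\cO_E)\oplus H^0(\cO_{E_0})$, then $V_0$ would map onto $H^0(\cO_E)$.
As $\deg(E+E_0)=d-1$, this contradicts the definition of $d$.
\end{proof}

For $V=\cL(G)$ with $G$ nonspecial, the theorem bounds the gain over the
designed distance:
$$d-d^*\le\max\{0,\lfloor(2g+2-d^*)/3\rfloor\}.$$
We now show that it cannot be improved.

\begin{proposition}\label{sharp}
For all $q$, $g\ge0$, and $\rho\ge1$ there are a curve of genus $g$, a divisor
$G$ with $\ell(G)=\rho$, and a set $S$, all defined over $\fq$, such that
$$\dg(\cL(G),S)=\max\{\rho+1-g,\lfloor(2\rho+4)/3\rfloor\}.$$
\end{proposition}
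\begin{proof}
For $q$ odd take $y^2=f(x)$ with $f$ separable of degree $2g+1$ and $f(0)=1$.
For $q$ even take $y^2+y=x^{2g+1}$. Let $P_\infty$ be the pole of $x$, and let
$P,P'$ be its two zeros. By Theorem \ref{main} we only need lower bounds. If
$\rho\ge3g+1$, the maximum is $\rho+1-g$, which is the Goppa bound for
$G=(\rho+g-1)P_\infty$. If $\rho\le3g+1$, the maximum is
$\lfloor(2\rho+4)/3\rfloor$, and we argue as follows.

The regular differentials are $h(x)\omega$ with $\deg h<g$, where
$(\omega)=(2g-2)P_\infty$. Hence $i(2mP_\infty+jP)=g-m-j$ for $m,j\ge0$ with
$m+j\le g$. For $0\le m\le g$ put
$$A=2mP_\infty,\qquad Z=(g-m)P,\qquad G_m=2A+Z,\qquad S=\{P_\infty,P\}.$$
Then $\ell(A)=\ell(A+Z)=m+1$. The divisor $G_m\ge A+Z$ is nonspecial of degree
$g+3m$, so $\ell(G_m)=3m+1$. Lemma \ref{floor} gives
$$\dg(\cL(G_m),S)\ge(g+3m)-(2g-2)+(g-m)=2m+2 .$$
This settles $\rho=3m+1$. For $\rho=3m+2$ the required value is again $2m+2$,
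and we take $G_m+P_\infty$. For $\rho=3m$ it is $2m+1$, and we take $G_m-P'$
with the set $S\cup\{P'\}$. Here $\ell(G_m-P')=3m$ because $P'$ is not
dependent for $\cL(G_m)$. If $E$ is dependent for $\cL(G_m-P')$, then $E+P'$ is
dependent for $\cL(G_m)$, so $\deg E\ge2m+1$.
\end{proof}

\begin{remark}\label{kummer}
The limit is also reached by a single pure gap at many points. Let
$P_1,\dots,P_s$, with $s\le g$, be totally ramified rational points of a Kummer
curve $y^2=f(x)$, and put $m=g-s$. By \eqref{index}, the tuple
$(2m+1,1,\dots,1)$ is a pure gap. The associated divisor
$G=(4m+1)P_1+P_2+\dots+P_s$ has $\ell(G)=3m+1$, and the bound of Carvalho and
Torres equals $2m+2$.
\end{remark}

Recall that $A(q)$ is the upper limit of $|\cX(\fq)|/g$ over curves of genus
$g\to\infty$. It equals $\sqrt q-1$ when $q$ is a square, see
\cite[Ch.~7]{St}.

\begin{corollary}\label{tvz}
Consider a sequence of codes over $\fq$ of lengths $n_j\to\infty$. Suppose that
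the dual of the $j$-th code is obtained by evaluating a space $V_j$,
injectively, at $n_j$ rational points of a curve $\cX_j$ outside a finite set
$S_j$. If the rates tend to $R$ and $\dg(V_j,S_j)/n_j\to\delta$, then
$$R\le\max\Big\{1-\delta-\frac1{A(q)},\ 1-\frac{3\delta}{2}\Big\}.$$
In particular $R+\delta\le1-1/A(q)$ for $\delta\ge2/A(q)$. For odd $q$ the same
holds with $\ds$ in place of $\dg$.
\end{corollary}
\begin{proof}
We have $\dim V_j/n_j\to1-R$. The genera $g_j$ tend to infinity by the
Hasse--Weil bound, so $\liminf g_j/n_j\ge1/A(q)$. Dividing \eqref{defect} by
$n_j$ gives $1-R-\delta\ge\min\{1/A(q),\delta/2\}$.
\end{proof}

\begin{remark}
Theorem \ref{main} does not bound the true minimum distance over $\fq$ itself.
That distance is larger than $\ds$ when no smallest dependent set consists of
rational points, and the counting arguments of Vl\u adu\c t \cite{Vl} and Xing
\cite{Xi} do depend on the field. What Corollary \ref{tvz} shows, for odd $q$
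and $\delta\ge2/A(q)$, is that any proof that such codes beat the
Tsfasman--Vl\u adu\c t--Zink bound must use the rationality of the evaluation
points. We do not know whether Theorem \ref{main} holds for $\ds$ when $q$ is
even.
\end{remark}

We close by comparing the limit with known codes on the Hermitian curve.

\begin{example}\label{herm}
Consider the curve $y^{q+1}=x^q+x$ over $\F_{q^2}$, of genus $g=q(q-1)/2$. The
$s$-point codes of \cite{BQZ} have
$$\rho=2(q-s-1)(q+1)+\frac{s(s+1)}2+1-g,\qquad d\ge(q-s)(q-s+1).$$
For $s=1$ this gives $\rho=3g-2$ and $d\ge2g$, which is the limit in Theorem
\ref{main}. Table \ref{tab} lists further cases. No pure gap, floor, or order
bound can exceed the last column, for any choice of $\rho$ parity checks on any
curve of the same genus.
\end{example}

\begin{table}[ht]
\centering
\caption{The codes of Example \ref{herm} and the limit of Theorem \ref{main}}
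\label{tab}
\vspace*{0.3cm}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$q^2$ & $s$ & $n$ & $\rho$ & $d^*$ & pure gap bound & limit\\ \hline
16 & 1 & 64 & 16 & 11 & 12 & 12\\ \hline
16 & 2 & 63 & 8 & 3 & 6 & 6\\ \hline
25 & 1 & 125 & 28 & 19 & 20 & 20\\ \hline
25 & 2 & 124 & 18 & 9 & 12 & 13\\ \hline
49 & 2 & 342 & 47 & 27 & 30 & 32\\ \hline
49 & 3 & 341 & 34 & 14 & 20 & 24\\ \hline
64 & 2 & 511 & 66 & 39 & 42 & 45\\ \hline
81 & 3 & 727 & 71 & 36 & 42 & 48\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris,
\emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des
topos et cohomologie \'etale des sch\'emas} (SGA 4), Tome 3, Lecture Notes in
Math. 305, Springer, 1973.

\bibitem{BK} E. Ballico, S. J. Kim, Weierstrass multiple loci of $n$-pointed
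algebraic curves, J. Algebra 199 (1998), 455--471.

\bibitem{BQZ} D. Bartoli, L. Quoos, G. Zini, Algebraic geometric codes on many
points from Kummer extensions, arXiv preprint, 2016.

\bibitem{Be} P. Beelen, The order bound for general algebraic geometric codes,
Finite Fields Appl. 13 (2007), 665--680.

\bibitem{BCLZ} P. V. M. Blagojevi\'c, F. R. Cohen, W. L\"uck, G. M. Ziegler, On
complex highly regular embeddings and the extended Vassiliev conjecture, Int.
Math. Res. Not. (2016), 6151--6199.

\bibitem{CT} C. Carvalho, F. Torres, On Goppa codes and Weierstrass gaps at
several points, Des. Codes Cryptogr. 35 (2005), 211--225.

\bibitem{CH} F. R. Cohen, D. Handel, $k$-regular embeddings of the plane, Proc.
Amer. Math. Soc. 72 (1978), 201--204.

\bibitem{DKP} I. Duursma, R. Kirov, S. Park, Distance bounds for algebraic
geometric codes, J. Pure Appl. Algebra 215 (2011), 1863--1878.

\bibitem{FR} G.-L. Feng, T. R. N. Rao, Decoding algebraic-geometric codes up to
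the designed minimum distance, IEEE Trans. Inform. Theory 39 (1993), 37--45.

\bibitem{GKL} A. Garcia, S. J. Kim, R. F. Lax, Consecutive Weierstrass gaps and
minimum distance of Goppa codes, J. Pure Appl. Algebra 84 (1993), 199--207.

\bibitem{Go} V. D. Goppa, Algebraic-geometric codes, Izv. Akad. Nauk SSSR Ser.
Mat. 46 (1982), 762--781.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Ha} D. Handel, $2k$-regular maps on smooth manifolds, Proc. Amer. Math.
Soc. 124 (1996), 1609--1613.

\bibitem{HK} M. Homma, S. J. Kim, Goppa codes with Weierstrass pairs, J. Pure
Appl. Algebra 162 (2001), 273--290.

\bibitem{I1} N. Ishii, A certain graph obtained from a set of several points on
a Riemann surface, Tsukuba J. Math. 23 (1999), 55--89.

\bibitem{I2} N. Ishii, The Weierstrass gap sets for quadruples on compact
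Riemann surfaces II, proceedings note, College of Science and Technology, Nihon
University.

\bibitem{vK} E. R. van Kampen, Komplexe in euklidischen R\"aumen, Abh. Math.
Sem. Univ. Hamburg 9 (1933), 72--78.

\bibitem{K} S. J. Kim, On the index of the Weierstrass semigroup of a pair of
points on a curve, Arch. Math. 62 (1994), 73--82.

\bibitem{LM} B. Lundell, J. McCullough, A generalized floor bound for the
minimum distance of geometric Goppa codes, J. Pure Appl. Algebra 207 (2006),
155--164.

\bibitem{St} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd
ed., Springer, 2009.

\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u adu\c t, Th. Zink, Modular curves,
Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound, Math.
Nachr. 109 (1982), 21--28.

\bibitem{Vl} S. G. Vl\u adu\c t, An exhaustion bound for algebro-geometric
``modular'' codes, Problems Inform. Transmission 23 (1987), 22--34.

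\bibitem{Xi} C. Xing, Algebraic-geometry codes with asymptotic parameters better
than the Gilbert--Varshamov and the Tsfasman--Vl\u adu\c t--Zink bounds, IEEE
Trans. Inform. Theory 47 (2001), 347--352.

\end{thebibliography}
\end{document}
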